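# Universal source of correlated photons based on LNOI rib waveguides with mode converters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Type-II parametric down-conversion (PDC) in lithium niobate on insulator (LNOI) creates photon pairs whose joint spectrum is a pump function times a one-dimensional phasematching function. We show theoretically that this restriction disappears when converters that exchange the signal and idler modes are placed along the waveguide. First, we derive a sharp lower bound on the Schmidt number of a waveguide without converters, valid for every pump and poling. We then prove that, with ideal converters and generic group velocities, every two-photon spectral state can be generated with a fidelity arbitrarily close to one. Near symmetric group-velocity matching, an explicit poling rule with $20D$ converters gives any state of two $D$-dimensional time-bin qudits with a fidelity above 0.99. Finally, at exact matching, eight converters give identical photons of purity above 0.9999 that need no delay compensation. This source is 14 times brighter than a Gaussian-poled waveguide of the same length and purity, and with more converters it approaches the largest brightness that its length allows.

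## 1. Introduction

LNOI offers a strong second-order nonlinearity, fast electro-optic control and a dispersion that can be set by the waveguide geometry [1]. Ebers et al. [2] used this freedom to propose a type-II PDC source in which the TM$_0$ signal and TE$_2$ idler modes have the same effective index. They found Schmidt numbers from 1.14 to several hundred and argued that the photons require no delay compensation.

Spectral engineering of PDC has advanced considerably since then. Nearly separable pairs have been generated in LNOI [3, 4], most recently in a Gaussian-poled type-II device with a purity of about 92% [5]. In bulk KTP, Gaussian shaping of both pump and poling gives a predicted purity of 99.99% [6]. Shaping the two together also produces a range of entangled states [7]. All these sources share a product form of the joint spectral amplitude (JSA), which is exactly separable only for Gaussian factors [8]. The type-II sources also emit the two photons with a relative delay, which must be removed afterwards [5, 9].

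Linear elements between nonlinear sections give further control. Spacers and delay lines can reset the walk-off and rotate the phasematching function [10, 11], and delayed copies of a pair amplitude can modulate the JSA [12, 13]. A single polarization exchange between two passes or crystals has been used to improve indistinguishability, purity and brightness [14–16]. To our knowledge, none of these schemes has been shown to generate an arbitrary prescribed JSA.

In this work, we add a sequence of mode converters to the waveguide of Ref. [2]. The phasematching function then becomes a two-dimensional Fourier transform of the poling, taken along a zigzag trajectory. This picture is borrowed from selective excitation in magnetic resonance imaging [17–19]. We determine the limits of a uniform waveguide, prove that converters make the source universal, and give an explicit design with an error bound. Finally, we construct a delay-free source, tunable from single-mode to multimode, whose brightness is asymptotically optimal.

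## 2. Nonlinear interaction of modes in waveguides with converters

### 2.1 Waveguide structure

A pump at 0.775 µm creates one photon in the TM$_0$ mode (signal, $s$) and one in the TE$_2$ mode (idler, $i$), both near 1.55 µm. With primes denoting frequency derivatives of the propagation constants, two delays per unit length are relevant:

$$
\nu=\frac{k_s'-k_i'}{2},\qquad \mu=\frac{k_s'+k_i'}{2}-k_p' . \tag{1}
$$

The case $\mu=0$ is symmetric group-velocity matching.

Ref. [2] infers $\nu=0$ from the equality of the effective indices. This does not follow, because $n_g=n_{\rm eff}-\lambda\,\mathrm dn_{\rm eff}/\mathrm d\lambda$, and index curves that cross at a finite angle have different group indices. The data of Ref. [2] indeed point to $\nu\neq0$: the pulsed signal and idler spectra differ, and the continuous-wave (CW) Schmidt number falls roughly as $1/L$.

The degeneracy has a different use. It phasematches a linear coupling between the two modes without a grating. A short section that breaks the mirror symmetry of the rib, geometrically or by a transverse static field, can therefore exchange the modes. We place $N$ such converters along a waveguide of length $L$.

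The coordinate $z$ is measured from the output facet back towards the input. The poling has a slowly varying complex envelope $g(z)$ with $|g|\le g_0$, which can be set by domain engineering [20]. We work at low gain and neglect losses. Until Sec. 3.4, the converters are ideal: short, complete and inactive for the pump.

### 2.2 Joint spectral amplitude

Let $\Omega_{s,i}$ be the detunings of the photons that leave in the modes $s$ and $i$, and let $\Omega_\pm=\Omega_s\pm\Omega_i$. We split the phase mismatch into the parts $S$ and $A$ that are symmetric and antisymmetric under $\Omega_s\leftrightarrow\Omega_i$. Let $\sigma(z)=+1$ or $-1$ according to whether an even or odd number of converters lies between $z$ and the output. For any dispersion, the JSA is (Appendix A)

$$
F=\alpha(\Omega_+)\,\Phi(S,A),\qquad
\Phi(S,A)=\int_0^L g(z)\,e^{i[Sz+A\xi(z)]}\,\mathrm dz,\qquad
\xi(z)=\int_0^z\sigma\,\mathrm dz' , \tag{2}
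$$

where $\alpha$ is the pump spectrum. Without converters, $\xi=z$ and $\Phi$ depends only on $S+A$.

Unless stated otherwise, we assume linear dispersion, so that $S=\mu\Omega_+$ and $A=\nu\Omega_-$. In terms of the arrival times $t_{s,i}$, we set $x=(t_s-t_i)/2$ and $y=(t_s+t_i)/2$. The Fourier transform of $F$ is then

$$
\psi(x,y)=\int_0^L g(z)\,\delta\big(x-\nu\xi(z)\big)\,p(y-\mu z)\,\mathrm dz , \tag{3}
$$

where $p$ is the pump pulse. Each point of the waveguide thus deposits a copy of the pulse at one point of the $(x,y)$ plane, and each converter reverses the motion of this point along $x$.

We characterize the state by its Schmidt number $K$, with purity $1/K$, and by

$$
V=\frac{1}{\|\psi\|^{2}}\int\psi^*(-x,y)\,\psi(x,y)\,\mathrm dx\,\mathrm dy . \tag{4}
$$

This is the Hong–Ou–Mandel visibility of the pair when no delay is added. Norms without a subscript are $L^2$ norms.

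### 2.3 Brightness of the PDC process

Up to a constant fixed by the cross section, the pair probability per unit pump energy is $\mathcal B=\|\psi\|^2/\|p\|^2$. Suppose that the emitted state is a function $G(x)$ times a function of $y$. For every pump, poling and converter arrangement, Appendix A gives

$$
\mathcal B\le (g_0L)^2\,\frac{\|G\|^2}{\|G\|_1^2}. \tag{5}
$$

A waveguide without converters obeys, for any emitted state,

$$
\mathcal B=\frac1{|\nu|}\int_0^L|g|^2\,\mathrm dz\le \frac{g_0^2L}{|\nu|}. \tag{6}
$$

## 3. Quantum properties of the generated light

### 3.1 Uniform configuration

We first consider a waveguide without converters and with $\nu\ne0$. By Eq. (3), $\psi$ vanishes outside the interval between $x=0$ and $x=\nu L$. It has no overlap with its mirror image, so $V=0$ for every pump and poling, as is well known for bulk crystals [21].

The number of modes is restricted as well. *For every pump spectrum and every poling profile,*

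$$
K\ \ge\ \max\{1,\ |\mu/\nu|\}. \tag{7}
$$

The proof is given in Appendix B. The known purity of Gaussian sources [8] shows that the bound can be approached, so it is sharp. Its new content is that no other pump or poling shape does better. A lossless compensator acting on each photon separately does not change $K$.

In particular, at fixed $\mu\neq0$, bringing the signal and idler group velocities together increases the minimum number of modes. Within linear dispersion, the two goals of Ref. [2], delay-free and single-mode emission, cannot be met by a uniform waveguide.

### 3.2 Scanning configuration

Converters remove both restrictions. *If $\mu\neq0$ and $\nu\neq0$, then for every normalizable target JSA and every $\varepsilon>0$ there are a flat-top pump, a finite set of converters and a poling that generate the target with a fidelity above $1-\varepsilon$.* The proof is given in Appendix C.1.

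Both conditions are necessary. For $\mu=0$ the JSA factorizes in $\Omega_+$ and $\Omega_-$, and for $\nu=0$ it depends on $\Omega_+$ alone. The result also holds with dispersion of any order, within any spectral window on which $S$ is bounded and the map $(\Omega_s,\Omega_i)\mapsto(S,A)$ is one-to-one with a Jacobian between two positive constants.

This general construction gives no guarantee on length or brightness. Both can be controlled when $|\mu|\ll|\nu|$. We place the converters at $z=\ell/2,\,3\ell/2,\dots,(N-\tfrac12)\ell$, with $L=N\ell$. The trajectory $(\nu\xi(z),\mu z)$ then scans a window line by line. The window consists of $|x|\le W$ and the values of $y$ between $0$ and $\mu L$, and its dimensions are

$$
2W=|\nu|\ell,\qquad T=|\mu|L .
$$

For a continuous target $\psi_T$ that vanishes outside this window, the design rule is to *copy the target into the poling along the trajectory*:

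$$
g(z)=g_0\,\frac{\psi_T\big(\nu\xi(z),\,\mu z\big)}{\max|\psi_T|}. \tag{8}
$$

The pump is flat, with $\alpha=1$ for $|\Omega_+|\le\Omega_0$ and $\alpha=0$ otherwise, where $\Omega_0\le\pi N/(2T)$. Appendix C.2 shows that, for every integer $r\geq1$,

$$
\psi=\frac{g_0L}{2WT\max|\psi_T|}\,(\psi_T+\psi_{\rm err}),\qquad
\varepsilon\equiv\frac{\|\psi_{\rm err}\|}{\|\psi_T\|}\le\frac{2}{\Omega_0^{\,r}}\,\frac{\|\partial_y^r\psi_T\|}{\|\psi_T\|}. \tag{9}
$$

The fidelity is at least $1-\varepsilon^2$. For a smooth target and the largest allowed $\Omega_0$, the error falls faster than any power of $N$. For a fixed target and pump, the amplitude is proportional to $L$, so the brightness grows as $L^2$.

The number of lines is tied to the dispersion through $N=(T/2W)|\nu/\mu|$. If $|\mu/\nu|$ is not small, each converter can be combined with a spacer [10, 11] that shifts the pair relative to the pump. The line spacing is then free, and the same error bound holds for any $\mu$ (Appendix C.2).

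As an example, let $f(t)=\cos^2(\pi t/2t_0)$ for $|t|\le t_0$ and $f=0$ otherwise. Consider a general state of two time-bin qudits,

$$
\psi_T=\sum_{j,k=1}^{D}c_{jk}\,f(t_s-2jt_0)\,f(t_i-2kt_0).
$$

After a common time shift, it fits into a window with $T=2W=2Dt_0$. The bins do not overlap, so $\|\partial_y^2\psi_T\|/\|\psi_T\|=(2/\sqrt3)(\pi/t_0)^2$ for all $c_{jk}$. Equation (9) with $r=2$ and $\Omega_0=\pi N/(2T)$ gives

$$
\varepsilon\le 37\,D^2/N^2 . \tag{10}
$$

Hence $N=20D$ converters, with $|\mu/\nu|=1/N$, give a fidelity above 0.99 for every choice of the $D^2$ complex coefficients. The pump and the converters are the same for all these states, and only the poling changes.

The same rule generates two identical pure photons in any temporal mode, which lifts the restriction to Gaussians found in Ref. [8]. The gain can be large. Two photons in the first-order Hermite–Gauss mode have $\psi_T\propto(y^2-x^2)\,e^{-(x^2+y^2)/2\tau^2}$, which has two equal Schmidt weights with respect to $x$ and $y$. A uniform waveguide with $\mu=0$ emits only products in these variables. Its fidelity with this state is therefore at most $1/2$, even after ideal delay compensation.

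### 3.3 Nested configuration

For $\mu=0$, Eq. (3) is the pump pulse times a function of $x$, and all passages through a given $x$ add coherently. The spectrum can then be shaped by the number of passages instead of by weakening the nonlinearity, in analogy with variable-rate excitation [19].

Let the target $G(x)$ be even, nonnegative, nonincreasing in $|x|$ and zero for $|x|>W$, with $G(0)=1$. We cut it into $M$ horizontal layers,

$$
G_j=\min\{1,\max\{0,\,MG-j+1\}\},\qquad \sum_{j=1}^MG_j=MG .
$$

The layer $G_j$ vanishes for $|x|>W_j$, where $W_j=\sup\{x:G(x)>(j-1)/M\}$.

We choose the converter positions so that $x=\nu\xi(z)$ performs the loops $0\to W_j\to-W_j\to0$ in turn. On the $j$th loop, the poling is $g=g_0G_j(x)$. Each loop needs two converters and crosses almost every $|x|<W_j$ twice. With $N=2M$, Eq. (3) gives exactly

$$
\psi=\frac{Ng_0}{|\nu|}\,G(x)\,p(y),\qquad L=\frac4{|\nu|}\sum_{j=1}^MW_j . \tag{11}
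$$

This state is even in $x$, so $V=1$ for every pump shape. Its brightness is $\mathcal B=N^2g_0^2\|G\|^2/\nu^2$. A uniform waveguide that emits the same state up to a delay has at most $g_0^2\|G\|^2/\nu^2$, whatever its length.

The factor $N^2$ is the familiar gain of quasi-group-velocity matching [10, 11]. The nesting makes the use of length optimal. Since $2\sum_jW_j=\int\lceil MG\rceil\,\mathrm dx\le M\|G\|_1+2W$, we obtain

$$
\mathcal B\ \ge\ \Big(1+\frac{4W}{N\|G\|_1}\Big)^{-2}(g_0L)^2\,\frac{\|G\|^2}{\|G\|_1^2}. \tag{12}
$$

*The brightness therefore approaches the upper bound (5) as $N$ grows.* The usual loss of brightness caused by apodization [6] disappears in this limit.

For pure photons, we take $G=e^{-x^2/2\tau^2}$, cut off at $W=3\tau$, and the pump $p=e^{-y^2/2\tau^2}$. This cutoff is essentially the one used in Ref. [6]. Without it, the state is the product $e^{-(t_s^2+t_i^2)/4\tau^2}$, and the fidelity with this product is $\operatorname{erf}(3)$. The purity is thus at least $\operatorname{erf}^2(3)>0.9999$. The turning points are $W_1=3\tau$ and $W_j=\tau\sqrt{2\ln[M/(j-1)]}$ for $j\ge2$. The resulting designs are compared in Tab. 1.

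| Converters $N$ | Length in units of $\tau/\lvert\nu\rvert$ | $V$ | Gain, same state | Gain, same length | Fraction of bound (5) |
|---|---|---|---|---|---|
| 0 | 6.0 | 0 | 1 | 1 | 0.17 |
| 2 | 12.0 | 1 | 4 | 2.0 | 0.17 |
| 4 | 16.7 | 1 | 16 | 5.7 | 0.36 |
| 8 | 26.4 | 1 | 64 | 14.5 | 0.57 |
| 16 | 46.1 | 1 | 256 | 33.3 | 0.75 |

**Table 1.** Nested configuration, from Eqs. (5), (6) and (11). All rows have the same purity. The gains compare the brightness with that of a uniform Gaussian-poled waveguide of equal purity, which either emits the same state up to a delay or has the same length. The latter gain is $6N^2\tau/(|\nu|L)$.

For $N=8$, the source is also 4.3 times brighter than the bound (6), which applies to all uniform waveguides of that length regardless of purity.

The number of modes is controlled by the pump duration $\tau_p$ alone. Apart from the small cutoff correction, $K=(\tau_p/\tau+\tau/\tau_p)/2$, while $V=1$ throughout. For a CW pump, $\Omega_+=0$ and $\mu$ drops out of Eq. (2). In that regime the design applies to any waveguide with $\nu\neq0$, irrespective of the crystal cut and the pump mode.

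### 3.4 Finite converters and tolerances

A pair always has one photon in each mode, so the phases of the converters do not affect its amplitude (Appendix A). Two other deviations are bounded in Appendix D.

First, a residual $\mu$ changes the Gaussian state (11) by a relative amount of at most $|\mu|L/(2\sqrt2\,\tau)$, apart from a common delay. For $N=8$, this is $9.4\,|\mu/\nu|$.

Second, a converter of length $\ell_c$ has a finite bandwidth. With one reversal of the coupling sign inside each converter, the error of the JSA relative to its peak is at most $0.56\,N\nu^2\ell_c^2(\Omega_s^2+\Omega_i^2)$.

To indicate the scales, we assume a group-index difference of 0.1 and $\tau=0.25$ ps. Then $\tau/|\nu|=1.5$ mm, and the design with $N=8$ is 4 cm long. For $\ell_c=0.2$ mm, the error bound is 4% of the peak amplitude at the root-mean-square detunings. Such a converter must split the indices of the coupled modes by $\lambda/\ell_c\approx0.008$. These values are design requirements. We have not computed a cross section that meets them.

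## 4. Conclusion

We studied type-II PDC in an LNOI rib waveguide whose signal and idler modes are repeatedly exchanged. Without exchanges, no pump or poling gives a nonzero visibility at zero delay or a Schmidt number below $|\mu/\nu|$. With exchanges, the source can generate any two-photon spectral state. We gave an explicit poling rule with an error bound, and a delay-free design that covers the range from single-mode to multimode emission with asymptotically optimal brightness.

The results are analytical and refer to the two-mode, low-gain model. The efficient pulsed designs require a small $|\mu/\nu|$ or, for the scanning configuration, additional spacers. Finding a cross section that combines these conditions with short, low-loss converters is left to mode-solver calculations and experiment.

## Appendix A. PDC with mode converters

For a poling period $\Lambda$, define the mismatch

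$$
\Delta(\Omega,\Omega')=k_s(\Omega)+k_i(\Omega')-k_p(\Omega+\Omega')+2\pi/\Lambda ,
$$

with $\Delta(0,0)=0$. Its two parts are

$$
S=\tfrac12[\Delta(\Omega_s,\Omega_i)+\Delta(\Omega_i,\Omega_s)],\qquad
A=\tfrac12[\Delta(\Omega_s,\Omega_i)-\Delta(\Omega_i,\Omega_s)] .
$$

In first-order perturbation theory, an element $\mathrm dz$ creates one photon in each mode with the amplitude $g(z)\,\alpha\,\mathrm dz$. If the pump phase is referred to the output facet, this amplitude then acquires the integral of the local mismatch from $z$ to the output as its phase.

An ideal converter acts as $a_s^\dagger\to ie^{i\theta}a_i^\dagger$ and $a_i^\dagger\to ie^{-i\theta}a_s^\dagger$. It leaves one photon in each mode and multiplies the pair amplitude by $-1$, independently of $\theta$. The accumulated sign $\sigma(z)$ is absorbed into $g$ by shifting the domains by $\Lambda/2$ at each converter.

The photon that leaves in mode $s$ has travelled in mode $s$ where $\sigma=+1$ and in mode $i$ where $\sigma=-1$. The opposite holds for its partner. The local mismatch is therefore $S+\sigma A$, and its integral is $Sz+A\xi(z)$. This gives Eq. (2). Equation (3) follows from $F=\int\psi\,e^{i(\Omega_-x+\Omega_+y)}\,\mathrm dx\,\mathrm dy$ and $\alpha=\int p\,e^{i\Omega_+y}\,\mathrm dy$.

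Since $|\mathrm d\xi/\mathrm dz|=1$, we can write

$$
\Phi(S,A)=\int\tilde\Phi(S,\eta)\,e^{iA\eta}\,\mathrm d\eta,\qquad
\tilde\Phi(S,\eta)=\sum_{z:\ \xi(z)=\eta}g(z)\,e^{iSz}. \tag{A.1}
$$

Hence $\int|\tilde\Phi|\,\mathrm d\eta\le\int|g|\,\mathrm dz\le g_0L$.

The Fourier transform of $\psi$ with respect to $y$ is $\alpha(\Omega_+)\tilde\Phi(\mu\Omega_+,x/\nu)/|\nu|$. If $\psi=G(x)u(y)$, integrating its modulus over $x$ gives $\|G\|_1|\hat u(\Omega_+)|\le g_0L\,|\alpha(\Omega_+)|$, where $\hat u$ is the transform of $u$. Squaring and integrating over $\Omega_+$ gives Eq. (5). Without converters, $\psi=g(x/\nu)\,p(y-\mu x/\nu)/|\nu|$, which gives Eq. (6).

## Appendix B. Schmidt number of a uniform waveguide

We use the Brascamp–Lieb inequality [22] in the following form [23]. If unit vectors $\mathbf e_n$ and weights $c_n>0$ satisfy $\sum_nc_n\mathbf e_n\mathbf e_n^T=I$, then for nonnegative integrable functions $h_n$,

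$$
\int\prod_nh_n(\mathbf e_n\cdot\mathbf r)^{c_n}\,\mathrm d\mathbf r\le\prod_n\Big(\int h_n\Big)^{c_n}. \tag{B.1}
$$

Only the case $|\mu|>|\nu|>0$ needs a proof. The JSA is $\alpha(\Omega_s+\Omega_i)\,\phi(a\Omega_s+b\Omega_i)$, where $a=\mu+\nu$ and $b=\mu-\nu$ have the same sign. We may take both positive. The substitution $\Omega_s=u/\sqrt a$, $\Omega_i=v/\sqrt b$ does not change $K$ and gives

$$
F=f_1(su+cv)\,f_2(cu+sv),\qquad c^2=\frac a{a+b},\qquad s^2=\frac b{a+b},
$$

with square-integrable $f_1$ and $f_2$. Setting $\rho=|c^2-s^2|=|\nu/\mu|$, we have $\|F\|^2=\|f_1\|^2\|f_2\|^2/\rho$.

The purity is $1/K=Q/\|F\|^4$, where

$$
Q=\int F(u_1,v_1)F^*(u_2,v_1)F(u_2,v_2)F^*(u_1,v_2)\,\mathrm d^4r
\le\int\prod_{j,k=1}^2|f_1(su_j+cv_k)|\,|f_2(cu_j+sv_k)|\,\mathrm d^4r
$$

and $\mathbf r=(u_1,u_2,v_1,v_2)$. Write the eight arguments as $\mathbf w_n\cdot\mathbf r$, and define

$$
C=\frac12\sum_{n=1}^8\mathbf w_n\mathbf w_n^T=\begin{pmatrix}I&scJ\\ scJ&I\end{pmatrix},\qquad J=\begin{pmatrix}1&1\\1&1\end{pmatrix}.
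$$

The eigenvalues of $C$ are $1$, $1$ and $1\pm2sc$, so $\det C=\rho^2$. The vectors $\mathbf e_n=C^{-1/2}\mathbf w_n$ satisfy $\frac12\sum_n\mathbf e_n\mathbf e_n^T=I$.

The exchanges $u_1\leftrightarrow u_2$, $v_1\leftrightarrow v_2$ and $u\leftrightarrow v$ are orthogonal maps that preserve $C$ and together permute the $\mathbf w_n$ transitively. All $\mathbf e_n$ therefore have the same length, and taking the trace shows that this length is 1.

We now substitute $\mathbf r=C^{-1/2}\mathbf r'$ and apply Eq. (B.1) with $c_n=1/2$ and $h_n=|f_1|^2$ or $|f_2|^2$. The result is $Q\le\|f_1\|^4\|f_2\|^4/\rho$. Thus $1/K\le\rho$, which is Eq. (7).

For $f_1=f_2=e^{-t^2/2}$, we have $F=\exp[-(u^2+v^2+4sc\,uv)/2]$, whose purity is $\sqrt{1-4s^2c^2}=\rho$. Long Gaussian-poled waveguides therefore approach equality.

## Appendix C. Synthesis of target states

### C.1 General waveguide

Any target can be approximated by one with bounded $\Omega_+$. We choose a flat pump that covers this range, so that $|S|\le S_0$ for some $S_0$.

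The change of variables to $(S,A)$ has a constant nonzero Jacobian for linear dispersion with $\mu\nu\ne0$. In the general case, its Jacobian is bounded above and below by assumption. We express the target in these variables and extend it by zero to the strip $|S|\le S_0$. By Parseval's theorem, it suffices to approximate an arbitrary $\tilde\Phi_T\in L^2([-S_0,S_0]\times\mathbb R)$ of unit norm by a function of the form (A.1).

Fix $0<\epsilon<1$. Choose $\ell_0\le\epsilon/S_0$ and finitely many adjacent cells $[\eta_j,\eta_j+\ell_0)$, $j=1,\dots,J$, such that $\tilde\Phi_T$ is within $\epsilon$ of a function $\tilde\Phi_1$ that equals some $f_j(S)$ on the $j$th cell and vanishes elsewhere. This is possible because such step functions converge in $L^2$ as the cells shrink and their range grows.

The trajectory first moves to $\eta_1$ through an unpoled section. Suppose that it reaches $\eta_j$ at $z=z_j$. It then crosses the $j$th cell upwards $n_j+1$ times, with $n_j$ unpoled returns in between, and ends at $\eta_{j+1}$. On the $n$th upward crossing, $g$ equals a constant $c_{jn}$. Within this cell, Eq. (A.1) becomes

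$$
\tilde\Phi(S,\eta)=e^{iS(\eta-\eta_j)}\,e^{iSz_j}\sum_{n=0}^{n_j}c_{jn}\,\zeta^n,\qquad \zeta=e^{2i\ell_0S}. \tag{C.1}
$$

As $S$ runs over $[-S_0,S_0]$, the variable $\zeta$ covers an arc of angle $4\ell_0S_0<2\pi$. This arc has no interior and a connected complement. By Mergelyan's theorem [24], polynomials in $\zeta$ are uniformly dense among the continuous functions on it, and hence dense in $L^2$.

We can therefore choose $n_j$ and $c_{jn}$ so that the sum in Eq. (C.1) is within $\epsilon/\sqrt{J\ell_0}$ of $e^{-iSz_j}f_j(S)$. This fixes $z_{j+1}=z_j+(2n_j+1)\ell_0$, and we continue with the next cell.

The first factor in Eq. (C.1) differs from 1 by at most $S_0\ell_0\le\epsilon$. Adding the three errors gives

$$
\|\tilde\Phi-\tilde\Phi_T\|\le\epsilon+\epsilon+\epsilon(1+\epsilon)<4\epsilon .
$$

Finally, we rescale $g$ so that $|g|\le g_0$, which leaves the normalized state unchanged.

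### C.2 Equally spaced converters

Let $w(z,\eta)$ be continuous, vanish outside $[0,L]\times[-\ell/2,\ell/2]$, and have $r$ square-integrable derivatives with respect to $z$. Set $\tilde\Phi_T(S,\eta)=\int w\,e^{iSz}\,\mathrm dz$ and $g(z)=w(z,\xi(z))$.

The trajectory crosses each $|\eta|<\ell/2$ at the points $z=\eta+2n\ell$ and $z=\ell-\eta+2n\ell$. Poisson summation over these two lattices turns Eq. (A.1) into

$$
\ell\,\tilde\Phi(S,\eta)=\sum_{q\in\mathbb Z}c_q\,\tilde\Phi_T\Big(S+\frac{\pi q}\ell,\eta\Big),\qquad
c_q=\frac{e^{-i\pi q\eta/\ell}+(-1)^qe^{i\pi q\eta/\ell}}2 . \tag{C.2}
$$

Here $c_0=1$ and $|c_q|\le1$.

Let $|S|\le S_0\le\pi/(2\ell)$ and $S_q=S+\pi q/\ell$. For $q\ne0$ we have $|S_q|\ge(2|q|-1)S_0$, and therefore

$$
\sum_{q\ne0}|S_q|^{-2r}\le2S_0^{-2r}\sum_{q\ge1}(2q-1)^{-2}=\frac{\pi^2}4S_0^{-2r}.
$$

The Cauchy–Schwarz inequality then gives

$$
|\ell\tilde\Phi-\tilde\Phi_T|^2\le\frac{\pi^2}4S_0^{-2r}\sum_{q\ne0}|S_q^r\,\tilde\Phi_T(S_q,\eta)|^2 .
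$$

The intervals covered by the different $S_q$ do not overlap. After integration over $|S|\le S_0$ and $\eta$, the squared error is thus at most $(\pi^2/4)S_0^{-2r}\|S^r\tilde\Phi_T\|^2$. The part of the target outside $|S|\le S_0$ adds at most $S_0^{-2r}\|S^r\tilde\Phi_T\|^2$. Since $1+\pi^2/4<4$,

$$
\big\|\ell\,\tilde\Phi\,\mathbf 1_{|S|\le S_0}-\tilde\Phi_T\big\|\le2S_0^{-r}\,\|S^r\tilde\Phi_T\| . \tag{C.3}
$$

For linear dispersion, take $w(z,\eta)=\psi_T(\nu\eta,\mu z)$ and $S_0=|\mu|\Omega_0$. The two-dimensional Fourier transform of $w$ is the target JSA divided by $|\mu\nu|$, and $\ell|\mu\nu|=2WT/L$. Equation (C.3) then becomes Eq. (9).

If each converter also delays the pair by $\tau_0$ relative to the pump, $\mu z$ in Eqs. (3) and (8) is replaced by $\mu z+\tau_0n(z)$. Here $n(z)$ counts the converters between $z$ and the output. At fixed $x$, the crossing points again form two lattices in $y$, now with the period $2|\mu\ell+\tau_0|$. The same argument gives the bound on $\varepsilon$ in Eq. (9) for $\Omega_0\le\pi/(2|\mu\ell+\tau_0|)$, provided that the waveguide contains all lattice points inside the window.

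## Appendix D. Deviations from the ideal waveguide

For $\mu\ne0$, the nested design gives $\psi=|\nu|^{-1}\sum_kg(z_k)\,p(y-\mu z_k)$, where $z_k$ are the crossing points of $x$ and $g\ge0$. Each pulse satisfies

$$
\|p(\cdot-\mu z_k)-p(\cdot-\mu L/2)\|\le\tfrac12|\mu|L\,\|p'\| ,
$$

and $\|p'\|=\|p\|/(\sqrt2\,\tau)$ for the Gaussian pump. The triangle inequality at each $x$ gives the first bound of Sec. 3.4.

Inside a converter, the two mode amplitudes evolve with the generator $\bar k+\gamma X+\nu\Omega Z$. Here $\bar k=(k_s+k_i)/2$, $\gamma$ is the linear coupling, and $X,Y,Z$ are the Pauli matrices. There is no constant term in $Z$ because the effective indices are equal.

Following the composite-pulse method [25], we take $\gamma=-\pi/\ell_c$ on the first quarter of the converter and $\gamma=\pi/\ell_c$ on the rest. The rotation angle $\vartheta=2\int\gamma$ then runs from $0$ to $-\pi/2$ and on to $\pi$. In the interaction picture, the generator is $\nu\Omega(Z\cos\vartheta-Y\sin\vartheta)$. The integrals of $\sin\vartheta$ and $\cos\vartheta$ over the converter are $0$ and $\ell_c/\pi$, respectively. Bounding the second-order remainders of the Dyson series and of the exponential gives the transfer matrix

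$$
U=e^{i\bar k\ell_c}\,iX\big(e^{i\nu\Omega\ell_cZ/\pi}+E\big),\qquad
\|E\|\le\tfrac12(1+\pi^{-2})(\nu\Omega\ell_c)^2<0.56\,(\nu\Omega\ell_c)^2 . \tag{D.1}
$$

Without $E$, this is an ideal converter together with a known unpoled piece of trajectory, which can be included in the design.

Each photon passes at most $N$ converters, and errors in products of unitary matrices add at most linearly. The pair amplitude therefore changes by at most $0.56\,N\nu^2\ell_c^2(\Omega_s^2+\Omega_i^2)$ times $|\alpha|\int|g|\,\mathrm dz$. For the Gaussian nested design, the latter factor does not exceed the peak of the JSA, which gives the second bound of Sec. 3.4. The amplitude emitted by each section is square integrable, so by dominated convergence the error also vanishes in norm as $\ell_c\to0$.
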